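# Optimal pulse trains for vacuum pair production of charged scalar bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A train of electric pulses creates scalar pairs with a multiple-slit momentum spectrum. We determine which train creates the most pairs in total, in the limit of widely separated pulses of arbitrary shape and strength. For an even number $N$ of pulses of nonzero area, we maximize over all $2^N$ sign patterns and all $N-1$ time delays. The maximum is reached by alternating signs with delays of period two, and asymptotically by no other train. It is given in closed form by Legendre polynomials of the single-pulse spectrum. The same train maximizes every cumulant of the pair number. For pulses of zero area, equal spacing is optimal for every $N$. The proofs make no semiclassical or weak-field approximation.

**Keywords:** Vacuum pair production; Multiple-slit interference; Pulse train optimization.

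## I. Introduction

A strong electric field makes the vacuum decay into charged pairs [1]. The rate is exponentially small below the critical strength $m^2/q$, so much effort has gone into time profiles that raise the yield. In dynamical assistance [2], a weak fast pulse is added to a strong slow one. In time-domain multiple-slit interference [3], $N$ pulses of alternating sign add coherently, and the peaks of the spectrum grow as $N^2$.

Li, Lu and Xie [4] carried both effects over to scalar bosons. For subcritical pulses and zero transverse momentum, they obtained an approximate $N$-slit formula for the equally spaced alternating train, and they saw no fringes for the equal-sign train. The exact spectrum of a periodic train was later expressed through the transfer matrix of one period, for fermions [5] and for bosons [6].

These results describe the spectrum of a given train. Since higher peaks are also narrower, they do not say which train gives the most pairs. That question has been studied numerically, for fermions. Kohlfürst et al. [7] optimized the common delay of a ten-pulse comb, and Jangir [8] computed total yields of multi-pulse fields. Sah and Singh [9] found that random delays can amplify the spectrum at zero momentum, and they left the optimal arrangement as an open direction. To our knowledge, no global optimum has been established.

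The purpose of this work is to find that optimum for scalar bosons and long delays. After integration over momentum, the yield becomes a weighted count of coincidences between sums of delays. We bound this count by the chain method of the Littlewood–Offord problem [10–12]. The main new step is a factorization that makes the method sharp for an alternating train, in which two different frequencies enter.

Related mathematical results include the rearrangement inequalities for linear exponential sums [13], Littlewood–Offord bounds with unspecified constants for Ising models [14], and logarithmic norm inequalities for $SU(1,1)$ products [15]. Legendre polynomials are also known to describe chains of scatterers with independent random phases [16].

Section II reduces the yield to a sum over paths. Section III proves the optimality theorems and compares different trains. Section IV discusses their scope.

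## II. Theoretical analysis by the transfer matrix

We use natural units and take a homogeneous classical field along $\mathbf e_3$. The bosons have charge $q$ and mass $m>0$.

### A. Pulse trains and the mode equation

Let $u$ be a real $C^1$ profile with $|u|+|\dot u|\le Ce^{-\kappa|t|}$, and let $a=\int u\,dt$ be its area. A train is a field

$$qE(t)=\sum_{j=1}^N\epsilon_j\,u\big(\epsilon_j(t-t_j)\big),\qquad \epsilon_j=\pm1,\qquad T_j=t_{j+1}-t_j>0. \tag{1}$$

For an even profile, such as a Sauter pulse or a concentric strong-plus-weak pulse, $\epsilon_j$ is just the sign of the pulse. For other profiles a negative pulse is also mirrored in time.

Put $T=\min_jT_j$. Throughout, $o(1)$ denotes a quantity that tends to zero as $T\to\infty$, **uniformly in the signs and delays**, with $N$, $u$ and $m$ fixed.

The Klein–Gordon modes obey $\ddot\psi+\Omega^2\psi=0$, where $\Omega^2=m^2+\mathbf k_\perp^2+p^2$ and $p=k_\parallel+q\int_{-\infty}^tE\,dt'$. Write $\psi=(y_1+y_2)/\sqrt{2\Omega}$ and $\dot\psi=i\Omega(y_1-y_2)/\sqrt{2\Omega}$. With Pauli matrices $\tau_i$,

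$$\dot y=(i\Omega\tau_3+\gamma\tau_1)\,y,\qquad \gamma=\frac{p\dot p}{2\Omega^2}. \tag{2}$$

Set $y=(\beta e^{i\Theta},\alpha e^{-i\Theta})^{\mathsf T}$, with $\dot\Theta=\Omega$, $\alpha(-\infty)=1$ and $\beta(-\infty)=0$. The ratio $\beta/\alpha$ solves the Riccati equation of Ref. [4], and the spectrum is $f(\mathbf k)=|\beta(+\infty)|^2$. We study

$$n_\mu=\int_{\mathbf k}f^\mu,\qquad \int_{\mathbf k}\equiv\int\frac{d^3k}{(2\pi)^3},\qquad \mu=1,2,\dots \tag{3}$$

The number density is $n_1$. The pair number in each mode is geometrically distributed, so $(\mu-1)!\,n_\mu$ is the $\mu$th factorial cumulant per unit volume. Ordinary cumulants are positive combinations of these.

Let $f_0(\mathbf k)=\sinh^2r(\mathbf k)$, with $r\ge0$, be the exact spectrum of the single pulse $u$. Write $c=\cosh r$ and $s=\sinh r$.

Gap $j$ lies between pulses $j$ and $j+1$. Its level is $\nu_j=\epsilon_1+\dots+\epsilon_j$, with $\nu_0=0$, and its frequency is $\Omega_{\nu_j}$, where

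$$\Omega_\nu=\sqrt{m^2+\mathbf k_\perp^2+(k_\parallel+\nu a)^2}.$$

A negative pulse is the time reverse of a positive one, and time reversal preserves $|\beta|$. Pulse $j$ alone therefore has the spectrum

$$f_j=\sinh^2r_j,\qquad r_j(\mathbf k)=r\big(\mathbf k+\min(\nu_{j-1},\nu_j)\,a\,\mathbf e_3\big).$$

### B. Widely separated pulses

**Lemma 1.** *One has $r=O((1+|\mathbf k|)^{-2})$ and $n_\mu=\int_{\mathbf k}|b|^{2\mu}+o(1)$, where*

$$b=\big[S(r_1)Z_1S(r_2)\cdots Z_{N-1}S(r_N)\big]_{12},\qquad S(r)=\begin{pmatrix}c&s\\ s&c\end{pmatrix},\qquad Z_j=\begin{pmatrix}z_j&0\\0&1\end{pmatrix}, \tag{4}$$

*and $z_j=\exp[2i(\Omega_{\nu_j}T_j+\varphi_j)]$. The phase $\varphi_j$ depends only on $\epsilon_j$, $\epsilon_{j+1}$ and the momentum $\mathbf k+\nu_ja\,\mathbf e_3$ in gap $j$.*

*Proof.* All constants below are independent of the signs, the delays and $\mathbf k$. Since $|p-k_\parallel|\le N\int|u|\,dt$, we have $\Omega\ge(1+|\mathbf k|)/C$. Every propagator of Eq. (2) has norm at most $\exp\int|\gamma|\,dt\le C$. One integration by parts in $\beta(+\infty)=\int\gamma\alpha e^{-2i\Theta}dt$ gives

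$$|\beta(+\infty)|\le C\int\frac{|\ddot p|+\dot p^2}{\Omega^2}\,dt\le\frac{C}{(1+|\mathbf k|)^2}.$$

The case $N=1$ is the bound on $r$. Since $|b|\le\sinh\sum_jr_j$, the amplitude $b$ obeys a bound of the same form.

Now cut the time axis at the midpoints between pulses. On the $j$th piece, $(p,\dot p)$ differs from its value for the isolated $j$th pulse by $O(e^{-\kappa T/2})$ in $L^1$. The generator in Eq. (2) is Lipschitz in $(p,\dot p)$, uniformly in $\mathbf k$. By Duhamel's formula, the two propagators differ by $O(e^{-\kappa T/2})$.

With the same accuracy, the isolated propagator equals the scattering matrix $\mathcal M_j\in SU(1,1)$ of that pulse, multiplied on each side by free evolution to or from $t_j$. Decompose $\mathcal M_j=e^{i\chi_j\tau_3}S(r_j)e^{i\chi_j'\tau_3}$ and put $\varphi_j=\chi_j+\chi'_{j+1}$. Multiply the pieces, transpose, and use the fact that the two off-diagonal entries of an $SU(1,1)$ matrix have equal modulus. This gives $|\beta(+\infty)|=|b|+O(e^{-\kappa T/2})$. Dominated convergence completes the proof. ∎

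Multiplying out Eq. (4) gives

$$b=\sum_{\sigma\in\{0,1\}^{N-1}}w_\sigma z^\sigma,\qquad z^\sigma=\prod_jz_j^{\sigma_j}. \tag{5}$$

Here $\sigma_0=1$ and $\sigma_N=0$. The weight $w_\sigma$ is a product over $j=1,\dots,N$, with a factor $\sinh r_j$ if $\sigma_{j-1}\ne\sigma_j$ and $\cosh r_j$ otherwise. Consequently

$$|b|^{2\mu}=\sum_\eta W_\eta(r_1,\dots,r_N)\,z^\eta, \tag{6}$$

where $W_\eta$ is the sum of $w_{\sigma^1}\cdots w_{\sigma^{2\mu}}$ over all tuples with $\sigma^1+\dots+\sigma^\mu-\sigma^{\mu+1}-\dots-\sigma^{2\mu}=\eta$. Each $W_\eta$ is nonnegative. It is integrable in $\mathbf k$, because every $w_\sigma$ contains a factor $\sinh r_j$.

### C. Integration over momentum

The delays enter Eq. (6) only through

$$z^\eta=\exp\Big[2i\sum_\nu X_\nu\Omega_\nu+2i\sum_j\eta_j\varphi_j\Big],\qquad X_\nu=\sum_{j:\,\nu_j=\nu}\eta_jT_j. \tag{7}$$

**Lemma 2.** *Let $g\in L^1(\mathbb R^3)$, and let $\nu$ range over a finite set for which the numbers $\nu a$ are distinct. Then $\int_{\mathbf k}g\,e^{2i\sum X_\nu\Omega_\nu}\to0$ as $\sum|X_\nu|\to\infty$.*

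*Proof.* By compactness it suffices to treat sequences along which the direction of $(X_\nu)$ converges, say to $\xi\neq0$. The function $\sum\xi_\nu\Omega_\nu$ is real analytic. It is not constant, because at $\mathbf k_\perp=0$ its terms have distinct branch points $k_\parallel=-\nu a\pm im$. Its critical set is therefore closed and has measure zero.

Approximate $g$ in $L^1$ by smooth functions with compact support outside this set. For such functions, one integration by parts bounds the integral by $O(1/\sum|X_\nu|)$. ∎

**Lemma 3.** *If $g_1,\dots,g_N$ are nonnegative nondecreasing functions, then $\int_{\mathbf k}\prod_jg_j(r_j)\le\int_{\mathbf k}\prod_jg_j(r)$. In particular,*

$$\int_{\mathbf k}W_\eta(r_1,\dots,r_N)\le\int_{\mathbf k}W_\eta(r,\dots,r). \tag{8}$$

*Proof.* This is the standard layer-cake argument. Write each factor as an integral of indicator functions of its superlevel sets. The sets $\{g_j(r)>\lambda_j\}$ are nested, so their intersection has the smallest of their volumes. The sets $\{g_j(r_j)>\lambda_j\}$ are translates of them, and their intersection cannot be larger. ∎

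## III. Results

Below, $U_\ell$ is the Chebyshev polynomial of the second kind and $P_\ell$ is the Legendre polynomial. Brackets $\langle\cdot\rangle$ denote the uniform average over the angles that appear.

### A. Pulses of nonzero area

For $N=2M$ define

$$B=2sc\cos\theta\;U_{M-1}\big(c^2\cos(\theta+\theta')+s^2\cos(\theta-\theta')\big),\qquad n_\mu^*=\int_{\mathbf k}\langle B^{2\mu}\rangle. \tag{9}$$

**Theorem 1.** *Let $a\ne0$ and $N=2M$.*

*(i) For each $\mu\geq1$, every train satisfies $n_\mu\le n_\mu^*+o(1)$. Trains with alternating signs and $T_{j+2}=T_j$ satisfy $n_\mu=n_\mu^*+o(1)$.*

*(ii) The maximal number density is $n_1^*=\int_{\mathbf k}G_N(f_0)$, where*

$$G_N(f)=\frac12\sum_{\ell=0}^{M-1}\left[\frac{(\ell+1)P_{\ell+1}(x)^2+\ell P_{\ell-1}(x)^2}{2\ell+1}-P_\ell(x)^2\right],\qquad x=1+2f. \tag{10}$$

*(iii) Suppose $f_0\not\equiv0$. A sequence of trains with $T\to\infty$ has $n_1\to n_1^*$ if and only if its signs eventually alternate and $T_{j+2}-T_j\to0$ for $1\le j\le N-3$.*

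The proof has three parts.

*1. The periodic train*

Call $\eta$ **balanced** if $\sum_{j\text{ odd}}\eta_j=\sum_{j\text{ even}}\eta_j=0$.

In Eq. (4), put $r_j=r$, with $z_j=e^{2i\theta}$ for odd $j$ and $z_j=e^{2i\theta'}$ for even $j$. Up to a phase, $b=(Q^M)_{12}$, where $Q=Se^{i\theta\tau_3}Se^{i\theta'\tau_3}$. This matrix has determinant one and $|Q_{12}|=2sc|\cos\theta|$. Its half trace is the argument of $U_{M-1}$ in Eq. (9). The Cayley–Hamilton theorem then gives $|b|=|B|$, the known form of a periodic spectrum [5,6]. Averaging Eq. (6) over both angles gives

$$\sum_{\eta\text{ balanced}}W_\eta(r,\dots,r)=\langle B^{2\mu}\rangle. \tag{11}$$

In an alternating train all $r_j$ coincide, and they equal $r$ after a shift of $\mathbf k$. Also, $\nu_j$ and $\varphi_j$ depend only on the parity of $j$. If $T_{j+2}=T_j$, balanced terms have $z^\eta=1$, and all other terms contribute $o(1)$ by Lemma 2. This proves the second sentence of (i). If only $T_{j+2}-T_j\to0$, balanced terms have $z^\eta\to1$, and dominated convergence proves the "if" part of (iii).

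For (ii) we need the identity

$$\big\langle U_{M-1}(\xi\cos\theta)^2\big\rangle=\sum_{\ell=0}^{M-1}P_\ell(2\xi^2-1). \tag{12}$$

It follows from $U_{M-1}^2=\sum_{\ell<M}U_{2\ell}$ and, for small $y$,

$$\sum_{\ell\geq0}\langle U_{2\ell}(\xi\cos\theta)\rangle y^\ell=\Big\langle\frac{1+y}{(1+y)^2-4y\xi^2\cos^2\theta}\Big\rangle=\frac1{\sqrt{1-2(2\xi^2-1)y+y^2}},$$

whose right side is the Legendre generating function.

Put $F=4s^2c^2\cos^2\theta$. As a function of $\theta'$, the half trace of $Q$ is a shifted cosine of amplitude $\sqrt{1+F}$. Averaging over $\theta'$ therefore gives

$$\langle B^2\rangle=\sum_{\ell=0}^{M-1}\big\langle F\,P_\ell(1+2F)\big\rangle. \tag{13}$$

With $x=1+2s^2$ we have $1+2F=x^2+(x^2-1)\cos2\theta$. The Legendre addition theorem gives $\langle P_\ell(1+2F)\rangle=P_\ell(x)^2$. Inserting the recurrence $(2\ell+1)yP_\ell(y)=(\ell+1)P_{\ell+1}(y)+\ell P_{\ell-1}(y)$ at $y=1+2F$ turns Eq. (13) into Eq. (10).

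*2. The upper bound for an arbitrary train*

Define

$$X(\eta)=\sum_{j\text{ odd}}\eta_jT_j,\qquad Y(\eta)=\sum_{j\text{ even}}\eta_jT_j.$$

Call $\eta$ **resonant** if $|X|<T/2$ and $|Y|<T/2$.

For every sign pattern, $\nu_j$ has the parity of $j$. Hence $X=\sum_{\nu\text{ odd}}X_\nu$ and $Y=\sum_{\nu\text{ even}}X_\nu$, and a nonresonant $\eta$ has $\sum|X_\nu|\ge T/2$. The amplitudes $W_\eta e^{2i\sum\eta_j\varphi_j}$ do not depend on the delays, and there are finitely many of them. Lemmas 1–3 give

$$n_\mu=\sum_{\eta\text{ res.}}\int_{\mathbf k}W_\eta(r_1,\dots,r_N)\,\mathrm{Re}\,z^\eta+o(1)\le\sum_{\eta\text{ res.}}\int_{\mathbf k}W_\eta(r,\dots,r)+o(1). \tag{14}$$

By Eq. (11), part (i) follows from the next inequality.

**Lemma 4.** *For all positive delays and all $r\ge0$,*

$$\sum_{\eta\text{ resonant}}W_\eta(r,\dots,r)\le\sum_{\eta\text{ balanced}}W_\eta(r,\dots,r). \tag{15}$$

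*Proof.* We first rewrite $b$. The matrix $S$ has two triangular factorizations,

$$S=\Lambda K\Lambda^{\mathsf T}=\Lambda^{\mathsf T}K^{-1}\Lambda,\qquad \Lambda=\begin{pmatrix}1&0\\ s/c&1\end{pmatrix},\qquad K=\begin{pmatrix}c&0\\0&1/c\end{pmatrix}.$$

Use the first for odd pulses and the second for even pulses. The two outermost factors $\Lambda$ do not change the $(1,2)$ entry. Thus $b=[A_1A_2\cdots A_{N-1}]_{12}$, where

$$\begin{aligned}
A_j&=K\Lambda^{\mathsf T}Z_j\Lambda^{\mathsf T}K^{-1}=\begin{pmatrix}z_j&sc(1+z_j)\\0&1\end{pmatrix}&&(j\text{ odd}),\\
A_j&=\Lambda Z_j\Lambda=\begin{pmatrix}z_j&0\\ (s/c)(1+z_j)&1\end{pmatrix}&&(j\text{ even}).
\end{aligned} \tag{16}$$

A term of this product is a path from index 1 to index 2. It can pass from 1 to 2 only at an odd gap, and it can return only at an even gap. If it returns $l$ times, the returning gaps cut the $M$ odd gaps into blocks of sizes $L_0,\dots,L_l$. Call $L=(L_0,\dots,L_l)$ the **type** of the path.

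In block $i$, the path leaves index 1 at the $(d_i+1)$th odd gap, where $0\le d_i\le L_i-1$. Choosing a summand in each factor $1+z_j$ supplies bits $h\in\{0,1\}^{l+1}$ at the odd jumps and $v\in\{0,1\}^l$ at the even jumps. Therefore

$$b=\sum_Lc\,s^{2l+1}\sum_{d,h,v}z^{\sigma(L,d,h,v)}, \tag{17}$$

where $\sigma_j=1$ exactly at the following gaps:

- the first $d_i+h_i$ odd gaps of block $i$;
- the first $d_i$ even gaps inside block $i$;
- the $i$th returning gap, if $v_i=1$.

Each of $d$, $h$, $v$ ranges over a product of finite chains, ordered coordinatewise. Let $\rho$ denote the rank measured from the middle, that is, the coordinate sum minus half its largest possible value. The largest sums are $M-l-1$, $l+1$ and $l$, respectively. Hence

$$\sum_{j\text{ odd}}\sigma_j=\frac M2+\rho(d)+\rho(h),\qquad \sum_{j\text{ even}}\sigma_j=\frac{M-1}2+\rho(d)+\rho(v). \tag{18}$$

The constants here do not depend on the type. This is what makes the bound sharp.

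Now insert Eq. (17) into $|b|^{2\mu}$ and fix the types of all $2\mu$ factors. The resulting terms share one nonnegative weight, so it suffices to show that resonant terms are no more numerous than balanced ones.

Collect the variables of all factors into $d\in\mathcal D$, $h\in\mathcal H$ and $v\in\mathcal V$, reversing the order in the $\mu$ conjugated factors. These three sets are again products of chains. Equation (18) becomes

$$\sum_{j\text{ odd}}\eta_j=\rho(d)+\rho(h),\qquad \sum_{j\text{ even}}\eta_j=\rho(d)+\rho(v). \tag{19}$$

Moreover, $X$ depends only on $(d,h)$, and $Y$ only on $(d,v)$. A step up in $d$ raises each of $X$ and $Y$ by at least $T$. A step up in $h$ raises $X$ by at least $T$, and a step up in $v$ raises $Y$ by at least $T$.

By the theorem of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk [11], every finite product of chains can be partitioned into symmetric chains. On a symmetric chain with $n$ elements, $\rho$ takes each of the values $-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2$ once. Partition $\mathcal D$, $\mathcal H$ and $\mathcal V$ in this way, and consider one triple of chains $C_D,C_H,C_V$.

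Two resonant elements of $C_D\times C_H\times C_V$ differ by less than $T$ in both $X$ and $Y$. If they have the same $d$, they therefore have the same $h$ and $v$. If they have the same $h$, the condition on $X$ forces the same $d$, and hence the same $v$. The same argument applies if they have the same $v$. So the number of resonant elements is at most

$$\min(|C_D|,|C_H|,|C_V|).$$

Balanced elements are the solutions of $\rho(h)=\rho(v)=-\rho(d)$. The left sides of Eq. (19) are integers, so the three chains have either all integer or all half-integer values of $\rho$. Their sets of values are symmetric and therefore nested. The number of balanced elements is thus exactly the minimum above.

Summing over triples of chains and over types proves Eq. (15). ∎

*3. Uniqueness of the optimum*

Take $\mu=1$ and suppose $n_1\to n_1^*$. Three estimates were used above: Eq. (8), Lemma 4, and $\mathrm{Re}\,z^\eta\le1$. Each causes a nonnegative loss, so each loss must tend to zero.

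*Signs.* The vector $\eta=0$ is always resonant. Its weight is the $(1,2)$ entry of a product of commuting matrices with diagonal entries $1+f_j$ and off-diagonal entries $f_j$:

$$W_0=\sum_\sigma w_\sigma^2=\frac12\Big[\prod_{j=1}^N(1+2f_j)-1\Big]. \tag{20}$$

Lemma 3 applies to each monomial in the $f_j$. If $\epsilon_j=\epsilon_{j+1}$, the monomial $2f_jf_{j+1}$ alone loses

$$\int_{\mathbf k}\big[f_0(\mathbf k+a\mathbf e_3)-f_0(\mathbf k)\big]^2.$$

This number is independent of the delays. It is positive, because a nonzero integrable function cannot be periodic. The signs must therefore eventually alternate.

*Resonances.* The loss in Lemma 4 is a sum over pairs of types. Each summand is a fixed positive integral times a nonnegative integer, so all these integers eventually vanish.

Take the type $L=(1,\dots,1)$ in both factors. Then $\mathcal D$ is a point, $\mathcal H\cong\{0,1\}^{2M}$ and $\mathcal V\cong\{0,1\}^{2M-2}$. The resonant set is a product of two antichains, and the balanced set is the product of the two middle layers.

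Sperner's theorem [10] states that the middle layer is the unique largest antichain in a Boolean cube of even dimension. The two sets therefore coincide. In particular, the vector with $\eta_{j+2}=1$, $\eta_j=-1$ and all other entries zero is resonant.

*Delays.* Put $\delta=T_{j+2}-T_j$. For this vector $z^\eta=e^{2i\Omega_{\nu_j}\delta}$, so

$$\int_{\mathbf k}W_\eta\big[1-\cos(2\Omega_{\nu_j}\delta)\big]\to0.$$

The weight $W_\eta$ is positive on a set of positive measure. The integral is continuous in $\delta$. It is positive for $\delta\ne0$, since the level sets of $\Omega_{\nu_j}$ have measure zero. By Lemma 2 it has a positive limit as $|\delta|\to\infty$. Hence $\delta\to0$, which completes the proof of Theorem 1. ∎

### B. Pulses of zero area

For an oscillating pulse with $a=0$, all gaps have the same frequency, and $N$ may have either parity.

**Theorem 2.** *Let $a=0$ and $N\ge2$. For each $\mu\geq1$, every train satisfies*

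$$n_\mu\le\int_{\mathbf k}\Big\langle\big[s\,U_{N-1}(c\cos\theta)\big]^{2\mu}\Big\rangle+o(1). \tag{21}$$

*Equality holds up to $o(1)$ for equal signs and equal delays. The maximal number density is*

$$\int_{\mathbf k}f_0\sum_{\ell=0}^{N-1}P_\ell(1+2f_0). \tag{22}$$

*Proof.* Here $r_j=r$ for all $j$. Now call $\eta$ resonant if $|\sum\eta_jT_j|<T/2$, and balanced if $\sum\eta_j=0$. By Lemma 2 with a single frequency, nonresonant terms contribute $o(1)$.

In Eq. (5), cut the word $\sigma_0\cdots\sigma_N$ wherever a 0 is followed by a 1. This gives $l+1$ blocks. A block of length $K_i$ consists of $d_i+1$ ones followed by $K_i-1-d_i$ zeros, where $0\le d_i\le K_i-2$.

For fixed block lengths, the weight is the constant $s^{2l+1}c^{N-2l-1}$. The word contains $(N+1)/2+\rho(d)$ ones, and a step up in $d$ changes one letter from 0 to 1.

Fix the block lengths in all $2\mu$ factors and reverse the order in the conjugated ones. Then $\rho(d)=\sum\eta_j$ is an integer, and a step up raises $\sum\eta_jT_j$ by at least $T$. Each symmetric chain contains at most one resonant element and exactly one balanced element. So Eq. (15) holds with the present definitions.

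The balanced sum is the average of $|b|^{2\mu}$ with all $z_j=e^{2i\theta}$. In that case $|b|=s|U_{N-1}(c\cos\theta)|$ by the Cayley–Hamilton theorem, which proves Eq. (21). For equal signs and delays, the resonant terms are exactly the balanced ones and have $z^\eta=1$. Finally, Eq. (22) follows from Eq. (12) with $\xi=c$. ∎

### C. Comparison between equal-sign, irregular and periodic trains

We return to $a\ne0$. For the Sauter profile $u=qE_0\,\mathrm{sech}^2\omega_0t$ of Ref. [4], the area is $a=2qE_0/\omega_0$, and the single-pulse spectrum is known [17]:

$$f_0=\frac{\cosh\Big(\pi\sqrt{4q^2E_0^2/\omega_0^4-1}\Big)+\cosh\big(\pi(\Omega_1-\Omega_0)/\omega_0\big)}{2\sinh(\pi\Omega_0/\omega_0)\sinh(\pi\Omega_1/\omega_0)}.$$

The optimum $n_1^*$ is then an explicit integral of elementary functions. For example,

$$G_2=2f(1+f),\qquad G_4=4f(1+f)+12f^2(1+f)^2.$$

For small $s$ and $\theta=\theta'$, $B^2$ reduces to $f_0\sin^2N\theta/\sin^2\theta$, the $N$-slit formula of Ref. [4].

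In an equal-sign train, every gap has its own level. By Lemma 2 only $\eta=0$ survives, so $n_1=\int_{\mathbf k}W_0+o(1)$ for all delays, with $W_0$ given by Eq. (20). Fringes are still present in the spectrum: for $N=2$, Eq. (4) gives full contrast wherever $r_1=r_2>0$. They cancel in the integral.

Only $\eta=0$ survives also for an irregular alternating train, whose delays are a large multiple of fixed, rationally independent numbers. In that case $G_N$ is replaced by the familiar random-phase law [16],

$$G_N^{\rm irr}(f)=\tfrac12\big[(1+2f)^N-1\big].$$

To compare the two, insert $P_\ell(1+2F)=\sum_j\binom\ell j\binom{\ell+j}jF^j$ into Eq. (13). This gives

$$G_N=Nf+\frac{N^3}4f^2+O(f^3),\qquad G_N^{\rm irr}=Nf+N(N-1)f^2+O(f^3). \tag{23}$$

At first order in $f$, the $N^2$ peaks only redistribute the pairs, and no widely spaced train exceeds $N$ times the single-pulse yield. The gain from periodicity comes from Bose stimulation.

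Now let $N\to\infty$ with $\lambda=N\sqrt f$ fixed. The same series tends to the modified Bessel function $I_0$. Neumann's integral for products of Bessel functions then gives

$$\frac{G_N}{Nf}\to\int_0^1\big[I_0(\lambda y)^2+I_1(\lambda y)^2\big]dy,\qquad \frac{G_N^{\rm irr}}{Nf}\to1. \tag{24}$$

Stimulation thus sets in at $N\sim f^{-1/2}$ for the optimal train, and only at $N\sim f^{-1}$ for an irregular one.

At fixed $r>0$, we use $P_\ell(\cosh2r)\sim e^{(2\ell+1)r}/\sqrt{2\pi\ell\sinh2r}$ in Eq. (10) and sum the dominant terms:

$$G_N\sim\frac{e^{2Nr}}{2\pi N},\qquad G_N^{\rm irr}\sim\frac12(\cosh2r)^N. \tag{25}$$

The first expression grows exponentially faster than the second.

## IV. Discussions and conclusions

Equal-sign and alternating trains were compared in Ref. [4] through approximate and numerical spectra at zero transverse momentum. Theorem 1 replaces that comparison by a global optimization of the full three-dimensional yield over all signs and delays. It identifies the optimal trains, gives the maximal yield in closed form, and shows that the same trains maximize all cumulants. Theorem 2 gives the corresponding maximum for pulses of zero area.

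The profile $u$ is arbitrary within the class of Sec. II, so both theorems also cover trains of dynamically assisted pulses. Assistance changes $f_0$, but the optimal arrangement stays the same.

The results have the following limits.

- They concern $T\to\infty$ at fixed $N$, and we give no rate of convergence. Equations (23)–(25) describe the functions obtained after that limit. At short delays the yield can depend strongly on the spacing, as seen for fermions in Ref. [7].
- Theorem 1 requires an even number of pulses. Odd $N$ with $a\ne0$ is not settled here.
- Back-reaction is neglected.
- The proof relies on the positivity of the weights $w_\sigma$. For fermions $S$ becomes a rotation and the weights have both signs, so the argument does not apply.

Within these limits, disorder in the signs or delays may raise the boson spectrum at selected momenta, but it cannot raise the total number of pairs above that of the periodic train.
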